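\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Tmc}{\mathcal{T}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Qmc}{\mathcal{Q}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\SHI}{\mathcal{SHI}}
\newcommand{\adom}{\mn{adom}}
\newcommand{\coCSP}{\mathrm{coCSP}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textnormal{\textsc{NExpTime}}}

\title{The Complexity of Monadic Datalog Rewritability in\\ CSP, MMSNP, and Expressive Description Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding rewritability into monadic Datalog. The problem is 3\ExpTime-complete for monadic disjunctive Datalog, for complements of MMSNP sentences, and for ontology-mediated queries that combine an expressive description logic with conjunctive queries. This closes the gap between 2\NExpTime{} and 3\ExpTime{} left by Feier, Kuusisto, and Lutz. Hardness holds already for $\ALC$ with a single conjunctive query, and even for inputs that are promised to be rewritable into unrestricted Datalog. The proof rests on a new result about constraint satisfaction: it is \ExpTime-complete to decide whether a finite template has width~1 (equivalently, tree duality), even for digraphs that are cores.
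\end{abstract}

\section{Introduction}

An ontology-mediated query (OMQ) combines a database query with a logical theory that supplies background knowledge. A common way to evaluate an OMQ is to rewrite it into a language that database engines understand, such as first-order logic (FO), monadic Datalog (MDLog), or Datalog (DLog). When the ontology is written in the description logic $\ALC$ or in one of its extensions, none of these rewritings need exist. One would thus like to know how hard it is to decide whether they do.

Bienvenu, ten Cate, Lutz, and Wolter \cite{BCLW14} tied this question to constraint satisfaction problems (CSPs). OMQs based on atomic queries correspond to complements of CSPs. OMQs based on unions of conjunctive queries (UCQs) correspond to monadic disjunctive Datalog (MDDLog), and thus to the complement of the logic MMSNP of Feder and Vardi \cite{FV98}. For the second group of languages, Bourhis and Lutz \cite{BL16} showed that all three rewritability problems are 2\NExpTime-hard. Feier, Kuusisto, and Lutz \cite{FKL19} proved that FO-rewritability is 2\NExpTime-complete and that MDLog-rewritability is in 3\ExpTime. They also settled DLog-rewritability under an assumption about equality, and Mottet, Nagy, Pinsker, and Wrona \cite{MNPW} later proved 2\NExpTime-completeness for all MMSNP sentences. The exact complexity of MDLog-rewritability has remained open.

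The same gap exists for CSPs. The complement of a CSP is MDLog-rewritable if and only if its template has \emph{width~1}, which means that arc consistency solves the CSP. Deciding this property is NP-hard and in \ExpTime; see Chen and Larose \cite{CL17}. Foniok and Tardif \cite{FT09} pointed out that membership in \textsc{PSpace} is not known, and Bodirsky \cite{Bod26} lists the complexity for cores as an open problem.

In this paper, we close both gaps by showing that the known upper bounds are optimal. We prove that MDLog-rewritability is
\begin{enumerate}
\item \ExpTime-complete for complements of CSPs (Theorem~\ref{thm:csp});
\item 2\ExpTime-complete for OMQs based on $\ALC$ and Boolean atomic queries (Theorem~\ref{thm:aq});
\item 3\ExpTime-complete for MDDLog, for complemented MMSNP, and for all OMQ languages between $(\ALC,\text{CQ})$ and $(\SHI,\text{UCQ})^-$ (Theorems~\ref{thm:mddlog} and~\ref{thm:omq}).
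\end{enumerate}
The range in Point~3 includes $(\ALC,\text{CQ})$, which has neither inverse roles nor unions and is not covered by the lower bounds in \cite{BL16,FKL19}. All our lower bounds hold for Boolean queries that are guaranteed to be DLog-rewritable. For MMSNP, it follows that MDLog-rewritability is harder than both FO- and DLog-rewritability, unless 2\NExpTime{} equals 3\ExpTime. For CSPs, it follows unconditionally that width~1 cannot be recognized in polynomial time, even on cores. In contrast, DLog-rewritability is in \textsc{PTime} on cores; see \cite{CL17}.

Our main tool is a template whose elements describe single tape cells of an alternating Turing machine, so that sets of elements can describe configurations. Checking a computation cell by cell is the idea behind the classical lower bounds for intersections of automata \cite{Koz77,Sei94}. The difficulty here is that width~1 is a condition on \emph{all} sets of elements, including those that describe only part of a tape. We arrange the cells on a cycle of prime length. From every proper nonempty set of cells one can then select a cell in a rotation-invariant way, which makes partial configurations harmless. No such selection exists for the full set, and there the computation decides the outcome.

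We then show that a small MDDLog program can simulate a template of double exponential size. As in \cite{BMS08,Lut08,BL16}, we store exponentially many bits in the leaves of trees and compare leaves by a conjunctive query. In our setting the bits are guessed, and the simulation has to preserve MDLog-rewritability on all instances, including those in which trees overlap.

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:csp} treats CSPs. Section~\ref{sec:succ} provides succinct descriptions of the templates constructed there, and Section~\ref{sec:mddlog} turns these descriptions into MDDLog programs. Section~\ref{sec:omq} is about OMQs, and Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{FKL19} and postpone description logics to Section~\ref{sec:omq}.

A \emph{schema} $\Sbf$ is a finite set of relation symbols. An \emph{$\Sbf$-instance} $I$ is a finite set of facts over $\Sbf$, and $\adom(I)$ is the set of elements that occur in it. A \emph{template} $B$ is a finite $\Sbf$-structure. The Boolean query $\coCSP(B)$ is true on $I$ if there is no homomorphism from $I$ to $B$, written $I\not\to B$. A template is a \emph{core} if all its endomorphisms are bijective.

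An \emph{MDDLog program} $\Pi$ is a finite set of rules $\beta_1\vee\dots\vee\beta_m\leftarrow\alpha_1\wedge\dots\wedge\alpha_n$, $n>0$, where the $\alpha_i$ and $\beta_i$ are atoms and every head variable occurs in the body. Relations that occur in heads are \emph{IDB} relations, and the others form the \emph{EDB schema}. There is a distinguished IDB relation $\mn{goal}$, which occurs only as the sole head atom of rules. All other IDB relations have arity at most one. The program is \emph{Boolean} if $\mn{goal}$ is nullary. Then $I\models\Pi$ means that every extension of $I$ by IDB facts that satisfies all rules contains $\mn{goal}()$. Boolean MDDLog programs and complements of MMSNP sentences can be translated into each other in polynomial time \cite{BCLW14}, so we work only with the former.

An \emph{MDLog program} is an MDDLog program with exactly one atom in each head, and a \emph{DLog program} may in addition have IDB relations of any arity. For a set $\Gamma$ of such rules, $\Gamma(I)$ is the least extension of $I$ that satisfies $\Gamma$. For $\Qmc\in\{\text{MDLog},\text{DLog}\}$, a query is \emph{$\Qmc$-rewritable} if it is equivalent to a $\Qmc$ program. For non-Boolean queries, we follow \cite[Section~7]{FKL19} and allow MDLog-rewritings to have \emph{parameters}. These are extra positions in all IDB relations that carry the answer tuple unchanged through every rule. For Boolean queries this makes no difference.

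The \emph{power structure} $\Pow(B)$ has as its elements the nonempty subsets of $B$. For every $r$-ary symbol $R$ and nonempty $X\subseteq R^B$, it has the $R$-tuple $(\pi_1X,\dots,\pi_rX)$, where $\pi_i$ is projection to position $i$. We say that $B$ has \emph{width~1} if $\Pow(B)\to B$. A \emph{polymorphism} of $B$ is a homomorphism $g:B^k\to B$. It is \emph{idempotent} if $g(x,\dots,x)=x$, and \emph{totally symmetric} if its value depends only on the set of its arguments.

\begin{thm}[\cite{FV98,DP99}; see also \cite{BKL08}]\label{thm:width1}
A template $B$ has width~1 iff $\coCSP(B)$ is MDLog-rewritable iff $B$ has totally symmetric polymorphisms of all arities.
\end{thm}

A \emph{WNU pair} of $B$ consists of idempotent polymorphisms $g_3,g_4$ of arities three and four such that $g_k(x,\dots,x,y,x,\dots,x)$ depends neither on $k$ nor on the position of $y$.

\begin{thm}[\cite{BK14,KKVW15}]\label{thm:bw}
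If $B$ has a WNU pair, then $\coCSP(B)$ is DLog-rewritable.
\end{thm}

This is usually stated for cores. The general case follows by adding all singleton unary relations to $B$. We take the following upper bounds from the literature.

\begin{thm}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item Whether a template has width~1 can be decided in \ExpTime{} \cite{CL17}.
\item MDLog-rewritability of MDDLog programs and of OMQs from $(\SHI,\text{UCQ})^-$ can be decided in \textnormal{3}\ExpTime{} \cite{FKL19}.
\end{enumerate}
\end{thm}

To transfer rewritings between schemas, we use a standard kind of interpretation. A \emph{transduction} $\tau$ from $\Sbf$ to $\Sbf'$ consists of
\begin{itemize}
\item a finite set $\Theta$ of copy indices and a set $\Gamma_0$ of MDLog rules over EDB schema $\Sbf$;
\item for each $r$-ary $R\in\Sbf'$ and each $\bar\theta\in\Theta^r$, a possibly empty UCQ $\varphi_{R,\bar\theta}(x_1,\dots,x_r)$ over $\Sbf$ and the IDB relations of $\Gamma_0$, with equality allowed.
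\end{itemize}
The instance $\tau(I)$ consists of all facts $R((a_1,\theta_1),\dots,(a_r,\theta_r))$ such that $a_1,\dots,a_r\in\adom(I)$ and $\Gamma_0(I)\models\varphi_{R,\bar\theta}(\bar a)$. For example, attaching a private copy of a fixed gadget to every element is a transduction.

\begin{lem}\label{lem:trans}
Let $\Qmc\in\{\text{MDLog},\text{DLog}\}$, let $Q$ be a $\Qmc$-rewritable Boolean query, and let $\tau$ be a transduction. Then the query that is true on $I$ iff $\tau(I)\models Q$ is $\Qmc$-rewritable.
\end{lem}

\begin{proof}
Let $\Gamma$ be a rewriting of $Q$. For each $r$-ary IDB relation $P$ of $\Gamma$, introduce $r$-ary relations $P_{\bar\theta}$, $\bar\theta\in\Theta^r$. For every rule of $\Gamma$ and every map $\theta$ from its variables to $\Theta$, replace each IDB atom $P(\bar x)$ with $P_{\theta(\bar x)}(\bar x)$ and each EDB atom $R(\bar x)$ with a disjunct of $\varphi_{R,\theta(\bar x)}(\bar x)$, in all possible ways. Eliminate equalities by identifying variables, restrict all variables to the (UCQ-definable) active domain, and add $\Gamma_0$. By induction on derivations, the new program derives $P_{\bar\theta}(\bar a)$ on $I$ iff $\Gamma$ derives $P((a_1,\theta_1),\dots,(a_r,\theta_r))$ on $\tau(I)$.
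\end{proof}

We use the lemma only to prove that rewritings exist, so the size of $\tau$ is irrelevant.

\section{MDLog-Rewritability of CSPs}\label{sec:csp}

We construct a template that has width~1 if and only if a given alternating Turing machine $M$ does not accept a given input $w$.

We assume the following normal form. Every state other than the accepting state is existential or universal. For each such state $q$ and each tape symbol $a$, there are two transitions, possibly equal, of the form $(q',a',d)$ with $d\in\{-1,0,1\}$. The machine rejects by looping. Before accepting, it erases the tape and moves the head to cell~$0$. A \emph{move} is a tuple $\mu=(q,a,t_1,t_2)$ such that either $q$ is universal and $t_1,t_2$ are the two transitions for $(q,a)$, or $q$ is existential and $t_1=t_2$ is one of them.

Let $N\geq\max\{|w|,2\}$ be such that all computations on $w$ stay within the cells $0,\dots,N-1$. For a prime $p$ with $N\leq p\leq 2N$, we consider configurations on a cyclic tape with cells $\mathbb Z_p$. By Bertrand's postulate, there is such a prime. Let $K_{\mn{in}}$ be the initial configuration on $w$ and $K_{\mn{acc}}$ the accepting configuration. The move $\mu$ \emph{leads from $K$ to $K_1,K_2$} if $K$ has state $q$ and symbol $a$ under the head, and $K_i$ results from $K$ by $t_i$. The \emph{winning} configurations form the least set that contains $K_{\mn{acc}}$ and contains $K$ whenever some move leads from $K$ to two winning configurations. For each $p$, the machine accepts $w$ iff $K_{\mn{in}}$ is winning.

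The schema of our template has a ternary symbol $R_\mu$ for each move $\mu$, and binary symbols $\mn{in}$ and $\mn{acc}$. The template $B=B(M,w,N)$ is the disjoint union of a part $H$ and one part $A_p$ for every prime $p$ with $N\leq p\leq 2N$. One prime would suffice in this section. Taking all of them saves us from having to find a large prime in Section~\ref{sec:succ}.

The part $H$ has domain $\{0,1\}$ and the relations
\[
R_\mu^H=\{(x,x_1,x_2)\mid x\geq\min(x_1,x_2)\},\qquad \mn{in}^H=\{(0,0)\},\qquad \mn{acc}^H=\{(1,1)\}.
\]
These relations are closed under componentwise minimum.

The elements of $A_p$ are the \emph{views} $(j,q,h,b)$, where $j,h\in\mathbb Z_p$, $q$ is a state, and $b$ is a tape symbol. We call $j$ the \emph{cell} of the view. If a configuration $K$ has state $q$, head position $h$, and symbol $b$ in cell $j$, then we write $K|_j=(j,q,h,b)$. The set $V(K)=\{K|_j\mid j\in\mathbb Z_p\}$ determines $K$. For $\mu=(q,a,t_1,t_2)$ with $t_i=(q_i,a_i,d_i)$, the relation $R_\mu^{A_p}$ consists of all triples
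\[
\big((j,q,h,b),\ (j,q_1,h+d_1,b_1),\ (j,q_2,h+d_2,b_2)\big)
\]
such that either $j\neq h$ and $b=b_1=b_2$, or $j=h$ and $(b,b_1,b_2)=(a,a_1,a_2)$. The binary relations are directed cycles of length $p$:
\[
\mn{in}^{A_p}=\{(K_{\mn{in}}|_j,K_{\mn{in}}|_{j+1})\mid j\in\mathbb Z_p\},\qquad
\mn{acc}^{A_p}=\{(K_{\mn{acc}}|_j,K_{\mn{acc}}|_{j+1})\mid j\in\mathbb Z_p\}.
\]
We need two properties of $A_p$.
\begin{itemize}
\item[(P1)] $\mu$ leads from $K$ to $K_1,K_2$ iff $(K|_j,K_1|_j,K_2|_j)\in R_\mu^{A_p}$ for all $j\in\mathbb Z_p$.
\item[(P2)] Two tuples from the same relation of $A_p$ that agree in one position are equal.
\end{itemize}
Property (P1) is immediate, and so is (P2) for the cycles. For (P2) and $R_\mu$, note that any one component of a triple determines $j$ and $h$. It then also determines $(b,b_1,b_2)$, both when $j=h$ and when $j\neq h$.

\begin{lem}\label{lem:main}
$B$ has width~1 iff $M$ does not accept $w$. In that case, there is a homomorphism $f:\Pow(B)\to B$ with $f(\{b\})=b$ for all $b\in B$.
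\end{lem}

\begin{proof}
First assume that $M$ accepts $w$, and suppose that $f:\Pow(B)\to B$ is a homomorphism. Fix one of the primes $p$. In $\Pow(B)$, the set $V(K_{\mn{in}})$ has an $\mn{in}$-loop and $V(K_{\mn{acc}})$ has an $\mn{acc}$-loop. The only such loops of $B$ are in $H$. Hence
\[
f(V(K_{\mn{in}}))=0\quad\text{and}\quad f(V(K_{\mn{acc}}))=1.
\]
If $\mu$ leads from $K$ to $K_1,K_2$, then $(V(K),V(K_1),V(K_2))$ is an $R_\mu$-tuple of $\Pow(B)$ by (P1). So $f(V(K_1))=f(V(K_2))=1$ implies $f(V(K))=1$. By induction, $f(V(K))=1$ for every winning $K$. This is a contradiction, as $K_{\mn{in}}$ is winning.

Now assume that $M$ does not accept $w$. Since $p$ is prime, no proper nonempty subset $J$ of $\mathbb Z_p$ satisfies $J+t=J$ for any $t\neq0$. We can therefore choose elements $\gamma_p(J)\in J$, for all such $J$, so that
\[
\gamma_p(J+1)=\gamma_p(J)+1.\tag{$*$}
\]
Indeed, make an arbitrary choice for one set in each rotation class and rotate it along with the set.

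For nonempty $S\subseteq H$, let $f(S)=\min S$. For nonempty $S\subseteq A_p$, let $J$ be the set of cells of views in $S$, and distinguish three cases.
\begin{itemize}
\item[(a)] $S$ contains two views with the same cell. Then $f(S)=0$.
\item[(b)] Case (a) does not apply and $J\neq\mathbb Z_p$. Then $f(S)$ is the view in $S$ with cell $\gamma_p(J)$.
\item[(c)] Case (a) does not apply and $J=\mathbb Z_p$. Then $f(S)=1$ if $S=V(K)$ for a winning configuration $K$, and $f(S)=0$ otherwise.
\end{itemize}
Finally, fix a linear order on the parts of $B$. For a set that meets several parts, use the value of its intersection with the first part that it meets. Clearly $f(\{b\})=b$ for all $b$.

Let $X$ be a nonempty subset of a relation $R^B$, and let $S_i=\pi_iX$. We have to show that $(f(S_i))_i\in R^B$. Every tuple of $B$ lies within one part. Thus all $S_i$ meet the same parts, and discarding the tuples outside the first of these parts does not change the values $f(S_i)$. So we may assume that $X$ lies within one part. If this part is $H$, then $(f(S_i))_i$ is the componentwise minimum of $X$, and we are done. Assume that it is $A_p$.

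Let $R=\mn{in}$. For some nonempty $J$, we have $S_1=\{K_{\mn{in}}|_j\mid j\in J\}$ and $S_2=\{K_{\mn{in}}|_j\mid j\in J+1\}$. If $J\neq\mathbb Z_p$, then $(*)$ shows that the image is $(K_{\mn{in}}|_j,K_{\mn{in}}|_{j+1})$ with $j=\gamma_p(J)$. Otherwise $S_1=S_2=V(K_{\mn{in}})$, and the image is $(0,0)$ because $K_{\mn{in}}$ is not winning. The case $R=\mn{acc}$ is the same, except that the image for $J=\mathbb Z_p$ is $(1,1)$.

Let $R=R_\mu$. By (P2), each projection from $X$ to $S_i$ is a bijection. Moreover, the three views in a tuple have the same cell. Hence $S_1,S_2,S_3$ fall under the same case, with the same set $J$. In Case~(a), the image is $(0,0,0)\in R_\mu^H$. In Case~(b), it is the tuple of $X$ with cell $\gamma_p(J)$. In Case~(c), we must show that $f(S_2)=f(S_3)=1$ implies $f(S_1)=1$. So let $S_2=V(K_1)$ and $S_3=V(K_2)$ with $K_1,K_2$ winning, and let $h_1$ be the head position of $K_1$. All views in $S_1$ have state $q$ and head position $h_1-d_1$, and there is exactly one for each cell. Thus $S_1=V(K)$ for a configuration $K$. By (P1), $\mu$ leads from $K$ to $K_1,K_2$. So $K$ is winning and $f(S_1)=1$.
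\end{proof}

Rewritability into unrestricted Datalog does not depend on the computation.

\begin{lem}\label{lem:wnu}
$B$ has a WNU pair.
\end{lem}

\begin{proof}
For $k\in\{3,4\}$, define $g_k(x_1,\dots,x_k)$ as follows. If some arguments are in $H$, return the minimum of those. Otherwise return the element that occurs at least $k-1$ times if there is one, and $x_1$ if there is none. These operations are idempotent and satisfy the required identities.

Apply $g_k$ componentwise to $k$ tuples from a relation of $B$. If some of them lie in $H$, the result is the componentwise minimum of those. Otherwise, by (P2), any two of the tuples are equal or differ in every position. So the same tuple is selected in every position.
\end{proof}

Every language in \ExpTime{} is accepted by an alternating machine in polynomial space \cite{CKS81}. For a fixed such machine, $B(M,w,N)$ can be computed from $w$ in polynomial time. Since \ExpTime{} is closed under complement, Lemmas~\ref{lem:main} and~\ref{lem:wnu} and Theorems~\ref{thm:width1}--\ref{thm:upper} give the following. The claim about digraphs is not needed later and is proved in Appendix~\ref{app:digraphs}.

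\begin{thm}\label{thm:csp}
It is \ExpTime-complete to decide whether a template $B$ has width~1, that is, whether $\coCSP(B)$ is MDLog-rewritable. The problem remains hard if $\coCSP(B)$ is promised to be DLog-rewritable. It also remains hard for digraphs that are cores.
\end{thm}

\section{Succinct Templates}\label{sec:succ}

We want to use $B(M,w,N)$ for values of $N$ that are exponential or double exponential in $|w|$. To this end, we pass to templates whose elements are the satisfying assignments of propositional formulas.

A \emph{formula system} is a finite family $\Phi=(\varphi_\sigma)_{\sigma\in\Sigma}$ of CNF formulas with three literals per clause, repetitions allowed. The elements of $\Sigma$ are called \emph{sorts}. We require that $\varphi_\sigma$ contains the clause $v\vee\neg v\vee v$ for each of its variables $v$. The template $D_\Phi$ is defined as follows.
\begin{itemize}
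\item Its elements are a special element $\star$ and all pairs $(\sigma,\alpha)$, where $\alpha$ is a satisfying assignment to the variables of $\varphi_\sigma$.
\item Each sort $\sigma$ is a unary relation, which holds on the pairs $(\sigma,\alpha)$.
\item The binary relation $L$ contains all pairs that involve $\star$. It contains $((\sigma,\alpha),(\sigma',\alpha'))$ iff $\alpha$ and $\alpha'$ agree on their common variables.
\end{itemize}
Note that $L$ is reflexive.

Let $B$ be a template of maximum arity three whose elements are bit strings of length $\ell$. We associate with $B$ the following sorts. Each sort $\sigma$ has a set of \emph{slots} and a relation $R_\sigma$ over $B$ whose positions are indexed by these slots.
\begin{itemize}
\item Each $r$-ary relation symbol $R$ is a sort, with slots $1,\dots,r$ and relation $R^B$.
\item The sort $\mn{var}$ has the single slot $0$, and its relation is all of $B$.
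\item For $i\in\{1,2,3\}$, the sort $\mn{eq}_i$ has slots $0$ and $i$, and its relation is equality on $B$.
\end{itemize}
A formula system $\Phi$ with these sorts \emph{encodes} $B$ if two conditions hold for each $\sigma$. First, the variables of $\varphi_\sigma$ are the \emph{slot variables} $v_{i,1},\dots,v_{i,\ell}$ for the slots $i$ of $\sigma$, plus auxiliary variables that occur in no other formula. Second, restriction to the slot variables is a bijection from the satisfying assignments of $\varphi_\sigma$ to $R_\sigma$.

In this case we can write the elements of sort $\sigma$ as $(\sigma,t)$ with $t\in R_\sigma$. Two such elements are $L$-related iff their tuples agree on all common slots. This is also true for elements of the same sort, because the tuple determines the auxiliary variables.

\begin{lem}\label{lem:encode}
Let $\Phi$ encode $B$. Then $D_\Phi$ has width~1 iff $B$ has. If $B$ has a WNU pair, then so has $D_\Phi$.
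\end{lem}

\begin{proof}
Let $f:\Pow(B)\to B$ be a homomorphism. If $U=\{\sigma\}\times X$ with $\emptyset\neq X\subseteq R_\sigma$, put $F(U)=(\sigma,(f(\pi_iX))_i)$, where $i$ ranges over the slots of $\sigma$. This is an element of sort $\sigma$. For all other sets $U$, put $F(U)=\star$. Then $F$ preserves the sorts. If $\{\sigma\}\times X$ and $\{\sigma'\}\times X'$ are $L$-related in $\Pow(D_\Phi)$, then $\pi_iX=\pi_iX'$ for each common slot $i$. So $F$ also preserves $L$.

Conversely, let $F:\Pow(D_\Phi)\to D_\Phi$ be a homomorphism. As $F$ preserves sorts, we can define $f$ by $F(\{\mn{var}\}\times S)=(\mn{var},f(S))$. Let $\emptyset\neq X\subseteq R^B$ and $F(\{R\}\times X)=(R,t)$. For each slot $i$ of $R$, the sets
\[
\{R\}\times X,\qquad \{\mn{eq}_i\}\times\{(b,b)\mid b\in\pi_iX\},\qquad \{\mn{var}\}\times\pi_iX
\]
form an $L$-path in $\Pow(D_\Phi)$. Applying $F$ gives $t_i=f(\pi_iX)$. Thus $(f(\pi_iX))_i=t\in R^B$, and $f$ is a homomorphism.

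A WNU pair of $B$ is lifted like $f$ above. Apply the operations slot by slot if all arguments have the same sort, and return $\star$ otherwise. The resulting operations are idempotent, preserve the sorts and $L$, and satisfy the identities.
\end{proof}

A \emph{succinct presentation} of $\Phi$ consists of a number $n\geq1$ and, for each sort $\sigma$, a Boolean circuit $C_\sigma$ of fan-in at most two with $n$ inputs and $3n+3$ outputs. Variables are named by strings of $n$ bits. For $c\in\{0,1\}^n$, the output $C_\sigma(c)$ gives the names and signs of the three literals of a clause, and $\varphi_\sigma$ is the conjunction of all these clauses.

\begin{lem}\label{lem:succ}
Let $\mathcal L$ be a language in \textnormal{2}\ExpTime{} (resp.\ \textnormal{3}\ExpTime). From a word $w$, one can compute in polynomial time a formula system $\Phi$ (resp.\ a succinct presentation of a formula system $\Phi$) such that
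\begin{enumerate}
\item $\coCSP(D_\Phi)$ is MDLog-rewritable iff $w\notin\mathcal L$;
\item $\coCSP(D_\Phi)$ is DLog-rewritable.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{CKS81}, $\mathcal L$ is accepted by an alternating machine $M$ in space $N=2^m$, where $m=r(|w|)$ (resp.\ $m=2^{r(|w|)}$) for a polynomial $r$. By Lemmas~\ref{lem:main}, \ref{lem:wnu}, and~\ref{lem:encode} and Theorems~\ref{thm:width1} and~\ref{thm:bw}, it suffices to produce a system that encodes $B(M,w,N)$.

Represent the view $(j,q,h,b)$ of $A_p$ by writing $p,j,q,h,b$ in binary, in fields of fixed length. Reserve two further strings for $H$. This needs $\ell=O(m)$ bits. Given $w$, $m$, and a tuple of strings of length $\ell$, a fixed deterministic Turing machine can decide membership in $R_\sigma$ in time $T$ polynomial in $m+|w|$. It needs only binary arithmetic, look-ups in $w$, and a primality test \cite{AKS04}.

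We apply the Cook--Levin construction to this machine. Its $T\times T$ tableau is computed by a circuit in which each entry is obtained from three entries of the preceding row by a fixed subcircuit. The first row consists of the slot variables and of constants determined by $w$ and $m$. Let $\varphi_\sigma$ have one auxiliary variable for each gate, clauses that define the gate from its inputs, a clause that asserts acceptance, and the required tautologies. The slot variables determine all gates, so the resulting system encodes $B(M,w,N)$.

In the first case, $T$ is polynomial in $|w|$ and we are done. In the second case, we use the regularity of the tableau, as is standard for succinct problems \cite{PY86}. Apart from the slot variables, each variable and each clause is identified by its sort, a row, a column, and an offset of constant size. The literals of a clause can be computed from its identifier in time polynomial in $\log T+|w|$, which is polynomial in $|w|$. Pad all identifiers and variable names to a common length $n$, and let unused identifiers denote the acceptance clause. Converting this computation into circuits gives the $C_\sigma$.
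\end{proof}

\section{MDLog-Rewritability of MDDLog Programs}\label{sec:mddlog}

Fix a succinct presentation of a formula system $\Phi$. We construct in polynomial time a Boolean MDDLog program $\Pi_\Phi$ that is rewritable exactly when $\coCSP(D_\Phi)$ is.

An element of sort $\sigma$ will be the root of a binary tree of depth $n$, with one leaf for each clause of $\varphi_\sigma$. The program picks one literal at each leaf and forbids complementary picks in trees that are linked by $L$. Two points need care. First, a rule of polynomial size must test whether two literals have the same variable. For this, each bit of a variable name is represented by a pointer into one side of a bipartite graph, and two bits are compared by asking for a walk of even length. Second, trees in an arbitrary instance may share leaves. This couples parts of two assignments and could destroy width~1. We therefore force roots that share a leaf to agree on the \emph{entire} assignment, which is just another $L$-constraint.

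\subsection{The Program}

Below, $b\in\{0,1\}$, $i,j\in\{1,2,3\}$, and $d,k\in\{1,\dots,n\}$. The EDB schema has unary relations $\sigma\in\Sigma$ and $\mn{dir}_d^b$, and binary relations $L$, $E$, $\mn{child}$, and $\mn{ptr}_{i,k}$. We use the abbreviations
\[
\mn{edge}(x,y)=E(x,y)\wedge E(y,x),\qquad \mn{down}(x,y)=\mn{child}(x,y)\wedge\mn{edge}(x,y).
\]
We write $\mn{edge}^m$ and $\mn{down}^m$ for chains of $m$ steps with fresh intermediate variables.

The program begins with a set $\Gamma$ of MDLog rules. The first rules pass sorts and address bits down the trees:
\[
\mn{Sort}_\sigma(x)\leftarrow\sigma(x),\qquad \mn{Bit}_d^b(x)\leftarrow\mn{dir}_d^b(x),\qquad P(y)\leftarrow P(x)\wedge\mn{down}(x,y),
\]
where $P$ ranges over all $\mn{Sort}_\sigma$ and $\mn{Bit}_d^b$.

The next rules evaluate the circuits. Each gate $g$ of $C_\sigma$ has IDB relations $G_{\sigma,g}^0$ and $G_{\sigma,g}^1$. For the $d$-th input gate, we use $G_{\sigma,g}^b(u)\leftarrow\mn{Sort}_\sigma(u)\wedge\mn{Bit}_d^b(u)$. Every other gate has one rule for each row of its truth table, again with the single variable $u$ and with $\mn{Sort}_\sigma(u)$ in the body. The output gates are copied to relations $\mn{Name}_{i,k}^b(u)$ and $\mn{Sign}_i^b(u)$. These say that the $k$-th bit of the variable name in the $i$-th literal is $b$, and that this literal has sign $b$.

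The following rules recognize complete trees:
\begin{align*}
\mn{Def}_d(u)&\leftarrow\mn{Bit}_d^b(u)\\
\mn{Ok}_{i,k}(u)&\leftarrow\mn{ptr}_{i,k}(u,u)\\
\mn{Ok}_{i,k}(u)&\leftarrow\mn{ptr}_{i,k}(u,u')\wedge\mn{edge}(u,u')\\
\mn{Full}_n(u)&\leftarrow\textstyle\bigwedge_d\mn{Def}_d(u)\wedge\bigwedge_{i,k}\mn{Ok}_{i,k}(u)\\
\mn{Full}_{d-1}(x)&\leftarrow\textstyle\bigwedge_b\big(\mn{down}(x,y_b)\wedge\mn{Bit}_d^b(y_b)\wedge\mn{Full}_d(y_b)\big)\\
\mn{Root}(x)&\leftarrow\sigma(x)\wedge\mn{Full}_0(x).
\end{align*}
The last rules of $\Gamma$ assign parities:
\[
\mn{Par}^b(u')\leftarrow\mn{Name}_{i,k}^b(u)\wedge\mn{ptr}_{i,k}(u,u'),\qquad \mn{Par}^{1-b}(y)\leftarrow\mn{Par}^b(x)\wedge E(x,y).
\]

For the remaining rules we need further abbreviations. Their auxiliary variables are fresh in each use:
\begin{align*}
\mn{leaf}(x,u)&=\mn{Root}(x)\wedge\mn{down}^n(x,u)\wedge\mn{Full}_n(u)\\
\mn{near}_1(x,y)&=\mn{Root}(x)\wedge\mn{Root}(y)\wedge L(x,y)\wedge\mn{edge}^2(x,y)\\
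\mn{near}_2(x,y)&=\mn{leaf}(x,z)\wedge\mn{leaf}(y,z)\\
\mn{same}_{i,j}(u,v)&=\textstyle\bigwedge_k\big(\mn{ptr}_{i,k}(u,u_k)\wedge\mn{edge}^{4n+2}(u_k,v_k)\wedge\mn{ptr}_{j,k}(v,v_k)\big).
\end{align*}
The program $\Pi_\Phi$ consists of $\Gamma$ and the rules
\begin{align}
\mn{goal}()&\leftarrow P(x)\wedge P'(x)\label{r:clash}\\
\mn{Pick}_1(u)\vee\mn{Pick}_2(u)\vee\mn{Pick}_3(u)&\leftarrow\mn{Full}_n(u)\label{r:pick}\\
\mn{goal}()&\leftarrow\mn{near}_e(x,y)\wedge\mn{leaf}(x,u)\wedge\mn{leaf}(y,v)\wedge\mn{same}_{i,j}(u,v)\notag\\
&\qquad\wedge\mn{Pick}_i(u)\wedge\mn{Sign}_i^b(u)\wedge\mn{Pick}_j(v)\wedge\mn{Sign}_j^{1-b}(v).\label{r:conflict}
\end{align}
Here $e\in\{1,2\}$, and $(P,P')$ ranges over the pairs $(\mn{Sort}_\sigma,\mn{Sort}_{\sigma'})$ with $\sigma\neq\sigma'$, $(\mn{Bit}_d^0,\mn{Bit}_d^1)$, and $(\mn{Par}^0,\mn{Par}^1)$.

\subsection{Correctness}

Call an instance $I$ \emph{clean} if no rule of the form \eqref{r:clash} applies in $\Gamma(I)$. The following notions all refer to $\Gamma(I)$. A \emph{root} is an element that satisfies $\mn{Root}$. An element $u$ is a \emph{leaf of} $x$ if $\mn{leaf}(x,u)$ holds. A root $x$ is \emph{near} a root $y$ if $\mn{near}_1(x,y)$ or $\mn{near}_2(x,y)$ holds.

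Let $I$ be clean and let $x$ be a root. Then $x$ has a unique sort $\sigma$. Every leaf $u$ of $x$ has this sort and no other, and the $\mn{Bit}$ relations give it a unique address $c\in\{0,1\}^n$. Hence the $\mn{Name}$ and $\mn{Sign}$ facts at $u$ describe exactly the clause $C_\sigma(c)$, which we call the \emph{clause of} $u$. Following the rules for $\mn{Full}_0,\dots,\mn{Full}_{n-1}$ downwards shows that every address occurs at some leaf of $x$. So the clauses of the leaves of $x$ are precisely the clauses of $\varphi_\sigma$. In particular, $x$ has a leaf and is near itself.

\begin{lem}\label{lem:same}
Let $I$ be clean, let $x$ be near $y$, and let $u$ and $v$ be leaves of $x$ and $y$, respectively. Then $\mn{same}_{i,j}(u,v)$ holds iff the $i$-th literal in the clause of $u$ and the $j$-th literal in the clause of $v$ have the same variable.
\end{lem}

\begin{proof}
Fix $k$, and let $b$ and $b'$ be the $k$-th bits of the two variable names. If $\mn{ptr}_{i,k}(u,u')$ and $\mn{ptr}_{j,k}(v,v')$, then $\Gamma$ derives $\mn{Par}^b(u')$ and $\mn{Par}^{b'}(v')$. Parities alternate along edges, and no element has both. So an $\mn{edge}$-walk from $u'$ to $v'$ has even length iff $b=b'$. This proves the ``only if'' direction.

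Conversely, let $b=b'$. Since $\mn{Ok}_{i,k}(u)$ and $\mn{Ok}_{j,k}(v)$ hold, we can choose $u'$ equal or adjacent to $u$, and $v'$ equal or adjacent to $v$. There is an $\mn{edge}$-walk of length $2$ or $2n$ from $x$ to $y$. Thus there is a nonempty walk from $u'$ via $u,x,y,v$ to $v'$ of length at most $4n+2$. Its length is even. Going back and forth along one edge extends it to length exactly $4n+2$.
\end{proof}

Let $\rho(I)$ consist of the facts $\sigma(x)\in I$ with $x$ a root, and the facts $L(x,y)$ with $x$ near $y$. Then $\rho$ is a transduction into the schema of $D_\Phi$.

\begin{lem}\label{lem:rho}
$I\models\Pi_\Phi$ iff $I$ is not clean or $\rho(I)\not\to D_\Phi$.
\end{lem}

\begin{proof}
If $I$ is not clean, then $I\models\Pi_\Phi$ by \eqref{r:clash}. So let $I$ be clean.

Assume that $I\not\models\Pi_\Phi$, and let $J$ be an extension of $I$ that satisfies all rules and does not contain $\mn{goal}()$. Then $J\supseteq\Gamma(I)$. For a root $x$ of sort $\sigma$, let $\Lambda_x$ be the set that contains the $i$-th literal of the clause of $u$ whenever $u$ is a leaf of $x$ and $\mn{Pick}_i(u)\in J$. By \eqref{r:pick}, $\Lambda_x$ contains a literal from every clause of $\varphi_\sigma$. Because of the tautological clauses, it contains a literal for every variable of $\varphi_\sigma$. If $x$ is near $y$, then by \eqref{r:conflict} and Lemma~\ref{lem:same}, no literal in $\Lambda_x$ is the complement of a literal in $\Lambda_y$. Taking $y=x$ shows that $\Lambda_x$ defines a satisfying assignment $\alpha_x$ of $\varphi_\sigma$. Taking arbitrary $y$ shows that $x\mapsto(\sigma,\alpha_x)$ is a homomorphism from $\rho(I)$ to $D_\Phi$.

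Conversely, let $h$ be such a homomorphism, and let $\alpha_x$ be the assignment in $h(x)$. If $u$ is a leaf of both $x$ and $y$, then these roots have the same sort and are near each other, so $\alpha_x=\alpha_y$. For every $u$ that is a leaf of some root, we can thus choose an $i$ such that the $i$-th literal of its clause is true under $\alpha_x$ for \emph{all} roots $x$ that have $u$ as a leaf. Add these facts $\mn{Pick}_i(u)$ to $\Gamma(I)$, and add $\mn{Pick}_1(u)$ for all other elements $u$ that satisfy $\mn{Full}_n$.

The result satisfies $\Gamma$ and \eqref{r:pick}, and no rule \eqref{r:clash} applies. Suppose that a rule \eqref{r:conflict} applies. By Lemma~\ref{lem:same}, there is then a root $x$ near a root $y$ such that $\alpha_x$ and $\alpha_y$ differ on a common variable. This is impossible, as $h$ preserves $L$. Hence $I\not\models\Pi_\Phi$.
\end{proof}

We also need a translation in the opposite direction.

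\begin{lem}\label{lem:tau}
There is a transduction $\tau$ such that for all instances $J$ over the schema of $D_\Phi$, we have $J\not\to D_\Phi$ iff $\tau(J)\models\Pi_\Phi$.
\end{lem}

\begin{proof}
The instance $\tau(J)$ extends $J$ as follows.
\begin{itemize}
\item For every fact $L(a,a')$, add $\mn{edge}(a,a^\circ)$ and $\mn{edge}(a^\circ,a')$, where $a^\circ$ is a new element that depends only on $a$.
\item For every fact $\sigma(a)$, add a tree with nodes $a_{\sigma,s}$, $s\in\{0,1\}^{\leq n}$, where $a_{\sigma,\varepsilon}=a$. For $|s|=d-1$, it has the facts $\mn{down}(a_{\sigma,s},a_{\sigma,sb})$ and $\mn{dir}_d^b(a_{\sigma,sb})$.
\item For $|s|=n$, give $a_{\sigma,s}$ one $\mn{ptr}_{i,k}$-successor for each $i$ and $k$. This is the node itself if the $k$-th bit of the $i$-th variable name in $C_\sigma(s)$ is $0$, and its parent otherwise.
\end{itemize}
This is a transduction, since each new element is one of a fixed number of copies of an element of $J$.

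If an element of $J$ has two sorts, then $J\not\to D_\Phi$ and $\tau(J)$ is not clean, as required. Otherwise, no element of $\tau(J)$ receives two sorts or contradictory address bits. Give the nodes at depth $d$ the color $(n-d)\bmod2$, where all elements of $J$ have depth $0$. Give the elements $a^\circ$ the color $(n+1)\bmod2$. Every $E$-fact joins different colors, and the color of each pointer target is the bit that the pointer represents. So $\mn{Par}^b$ is derived only at elements of color $b$, and $\tau(J)$ is clean.

The roots of $\tau(J)$ are the elements of $J$ that have a sort, and different roots share no leaves. Thus $\rho(\tau(J))$ is the restriction of $J$ to these elements, with an $L$-loop added at each of them. It maps to $D_\Phi$ iff $J$ does, because $L$ is reflexive in $D_\Phi$ and elements without a sort can be mapped to $\star$. It remains to apply Lemma~\ref{lem:rho}.
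\end{proof}

Not being clean is an MDLog query, and both MDLog and DLog are closed under union. So Lemmas~\ref{lem:trans}, \ref{lem:rho}, and~\ref{lem:tau} yield the desired correspondence.

\begin{prop}\label{prop:prog}
For $\Qmc\in\{\text{MDLog},\text{DLog}\}$, the program $\Pi_\Phi$ is $\Qmc$-rewritable iff $\coCSP(D_\Phi)$ is.
\end{prop}

Combining this with Lemma~\ref{lem:succ} and Theorem~\ref{thm:upper}, we obtain our main result.

\begin{thm}\label{thm:mddlog}
For MDDLog programs and for complements of MMSNP sentences, MDLog-rewritability is \textnormal{3}\ExpTime-complete. Hardness holds already for Boolean programs that are DLog-rewritable, have a single disjunctive rule, and use only relations of arity at most two.
\end{thm}

\section{Ontology-Mediated Queries}\label{sec:omq}

We now carry the lower bounds over to description logics. For UCQs, one could use the translation from \cite{BCLW14}. We give a reduction that needs only a single conjunctive query (CQ).

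\subsection{Preliminaries}

\emph{$\ALC$-concepts} are built from concept names (unary relations), $\top$, and $\bot$ using $\neg$, $\sqcap$, $\sqcup$, $\exists r.C$, and $\forall r.C$, where $r$ is a role name (a binary relation). The last two constructors say that some, respectively every, $r$-successor satisfies $C$. A \emph{TBox} $\Tmc$ is a finite set of inclusions $C\sqsubseteq C'$, each stating that all elements that satisfy $C$ also satisfy $C'$. An \emph{OMQ} is a triple $Q=(\Tmc,\Sbf,q)$. A tuple $\bar a$ is an answer to $Q$ on an $\Sbf$-instance $I$ if $q(\bar a)$ holds in every model of $\Tmc$ that contains $I$.

The OMQ language $(\ALC,\text{CQ})$ consists of the OMQs with an $\ALC$-TBox and a CQ $q$. In $(\ALC,\text{AQ})$ the query has the form $A(x)$, and in $(\ALC,\text{BAQ})$ it has the form $\exists x\,A(x)$. The language $(\SHI,\text{UCQ})^-$ of \cite{FKL19} adds to $(\ALC,\text{CQ})$ unions of CQs, inverse roles, role inclusions, and transitive roles. Roles with a transitive subrole may not occur in its queries. We need this language only for quoting the upper bound.

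\subsection{Conjunctive Queries}

Call a Boolean MDDLog program \emph{connected} if its EDB relations are unary or binary, its IDB relations other than $\mn{goal}$ are unary, and the variables of each rule are connected by the binary atoms in the body. The programs $\Pi_\Phi$ are connected.

Such a program is true iff every guess of the IDB relations violates \emph{some} rule. To express this disjunction by a conjunction, we let the data supply dummy elements at which all rules are violated, and switches that send all but one rule to a dummy. Eliminating unions by gadgets in the data is a familiar technique; see for example \cite{BL16}. To preserve rewritability, we make the query ignore all elements that lack one of their switches.

\begin{lem}\label{lem:cq}
From a connected program $\Pi$, one can compute in polynomial time a Boolean OMQ $Q$ from $(\ALC,\text{CQ})$ such that, for $\Qmc\in\{\text{MDLog},\text{DLog}\}$, $Q$ is $\Qmc$-rewritable iff $\Pi$ is.
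\end{lem}

\begin{proof}
Let $\Pi$ have EDB schema $\Sbf$ and $m$ rules. Introduce a concept name $\overline P$ for each unary IDB relation $P$. Let $q_i$ be the body of the $i$-th rule, extended with $\overline P(x)$ for each unary head atom $P(x)$. We assume that the $q_i$ share no variables, and we fix a variable $x_i$ of each $q_i$.

The schema $\Sbf'$ extends $\Sbf$ with concept names $\mn{Dm}$ (dummy) and $\mn{Sw}$ (switch) and role names $s_1,\dots,s_m$. We also use a concept name $\mn{Sw}'\notin\Sbf'$. The TBox $\Tmc$ consists of
\begin{align}
&\top\sqsubseteq P\sqcup\overline P&&\text{for each unary IDB relation }P,\label{t:guess}\\
&\mn{Dm}\sqsubseteq\forall r.\mn{Dm}&&\text{for each role name }r\in\Sbf',\label{t:fwd}\\
&\exists r.\mn{Dm}\sqsubseteq\mn{Dm}&&\text{for each role name }r\in\Sbf,\label{t:bwd}\\
&\mn{Dm}\sqsubseteq A&&\text{for each concept name $A$ in some }q_i,\notag\\
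&\mn{Dm}\sqcup\mn{Sw}\sqsubseteq\mn{Sw}',\notag\\
&\mn{Sw}\sqcap\exists s_1.\mn{Dm}\sqcap\dots\sqcap\exists s_m.\mn{Dm}\sqsubseteq\bot.\label{t:bad}
\end{align}
For $Z\in\{\mn{Sw},\mn{Sw}'\}$, define the CQ
\[
\mn{on}_Z(x)=\bigwedge_{i=1}^m\exists z\,\exists y\,\Big(Z(z)\wedge s_i(z,x)\wedge\bigwedge_{j\neq i}s_j(z,y)\wedge\mn{Dm}(y)\wedge\bigwedge_{r}r(y,y)\Big),
\]
where $r$ ranges over the role names in $\Sbf'$. Let $Q=(\Tmc,\Sbf',q)$, where $q$ is the existential closure of
\[
\mn{Sw}(z_0)\wedge\bigwedge_{i=1}^m\Big(s_i(z_0,x_i)\wedge q_i\wedge\bigwedge_{x\text{ in }q_i}\mn{on}_{\mn{Sw}'}(x)\Big).
\]

Let $I$ be an $\Sbf'$-instance. Let $W$ be the least set that contains the $\mn{Dm}$-elements of $I$ and is closed under \eqref{t:fwd} and \eqref{t:bwd}. Call $I$ \emph{bad} if some $\mn{Sw}$-element has an $s_i$-successor in $W$ for every $i$. Let $U$ be the set of answers to $\mn{on}_{\mn{Sw}}$ on $I$, and let $I^*$ consist of the $\Sbf$-facts of $I$ that use only elements of $U$.

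\medskip\noindent\textbf{Claim.} $I\models Q$ iff $I$ is bad or $I^*\models\Pi$.

\medskip\noindent
A bad instance has no model by \eqref{t:bad}, and both sides are false on the empty instance. So let $I$ be nonempty and not bad. Then $U\cap W=\emptyset$, because any of the switches of an element of $U\cap W$ would make $I$ bad.

Assume that $I^*\models\Pi$, and let $\Imc$ be a model of $\Tmc$ and $I$. Extend $I^*$ by the unary IDB facts that hold in $\Imc$ on $\adom(I^*)$. This extension does not contain $\mn{goal}()$, so it violates some rule, say the $i$-th. By \eqref{t:guess}, there is thus a homomorphism $h$ from $q_i$ to $\Imc$ with image in $U$. All elements of $U$ satisfy $\mn{on}_{\mn{Sw}'}$ in $\Imc$. Let $z,y$ witness the $i$-th conjunct of $\mn{on}_{\mn{Sw}}(h(x_i))$. Map $z_0$ to $z$. For $j\neq i$, map all variables of $q_j$ and of its $\mn{on}$-conjuncts to $y$. This element has all loops and satisfies all concept names in these subqueries. Thus $\Imc\models q$.

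Now assume that $I^*\not\models\Pi$. Let $J$ be an extension of $I^*$ with the same active domain that satisfies all rules and does not contain $\mn{goal}()$. Define $\Imc$ with domain $\adom(I)$ as follows. Start with $I\cup J$, and add $\overline P(a)$ whenever $P(a)\notin J$. Make $\mn{Dm}$, $\mn{Sw}'$, and all concept names from the $q_i$ true on $W$. Make $\mn{Sw}'$ true on all $\mn{Sw}$-elements. Then $\Imc$ is a model of $\Tmc$ and $I$.

Suppose that $h$ is a homomorphism from $q$ to $\Imc$. As $I$ is not bad, $h(x_i)\notin W$ for some $i$. Since $q_i$ is connected and $W$ is closed under $\Sbf$-edges in both directions, $h(x)\notin W$ for every variable $x$ of $q_i$. By \eqref{t:fwd}, the switches that witness $\mn{on}_{\mn{Sw}'}(h(x))$ are outside $W$, so they are $\mn{Sw}$-elements of $I$.

Each of the accompanying witnesses $y$ is in $W$ and has all loops, but the fact $\mn{Dm}(y)$ may be a derived one. To cover this, we read the atom $\mn{Dm}(y)$ in the definition of $U$ as $y\in W$. The arguments above use only that $y\in W$, and every model makes $\mn{Dm}$ true on $W$. We conclude that $h$ maps $q_i$ into $U$. Since $U\cap W=\emptyset$, it maps the body of the $i$-th rule to facts of $J$, and no head atom to a fact of $J$. This contradicts the choice of $J$ and proves the claim.

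The sets $W$ and $U$ are definable by MDLog rules. So being bad is an MDLog query and $I\mapsto I^*$ is a transduction. By the claim and Lemma~\ref{lem:trans}, $Q$ is $\Qmc$-rewritable if $\Pi$ is.

For the converse, extend an $\Sbf$-instance $J$ to an $\Sbf'$-instance $I$ as follows. For each $a\in\adom(J)$, add a new $\mn{Dm}$-element $y_a$ with all loops. Also add new $\mn{Sw}$-elements $z_{a,1},\dots,z_{a,m}$, with the facts $s_i(z_{a,i},a)$ and $s_j(z_{a,i},y_a)$ for $j\neq i$. Then $W$ consists of the elements $y_a$, the instance $I$ is not bad, and $I^*=J$. So $J\models\Pi$ iff $I\models Q$. As $J\mapsto I$ is a transduction, Lemma~\ref{lem:trans} applies again.
\end{proof}

We apply Lemma~\ref{lem:cq} to the programs $\Pi_\Phi$ and take the upper bound from Theorem~\ref{thm:upper}.

\begin{thm}\label{thm:omq}
In all OMQ languages between $(\ALC,\text{CQ})$ and $(\SHI,\text{UCQ})^-$, MDLog-rewritability is \textnormal{3}\ExpTime-complete. Hardness holds already for Boolean OMQs that are DLog-rewritable.
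\end{thm}

\subsection{Atomic Queries}

For atomic queries, the bounds reported in \cite{FKL19} are \NExpTime-hardness and membership in 2\ExpTime. Again, it is the upper bound that is tight.

\begin{thm}\label{thm:aq}
MDLog-rewritability is \textnormal{2}\ExpTime-complete in $(\ALC,\text{BAQ})$ and \textnormal{2}\ExpTime-hard in $(\ALC,\text{AQ})$. Hardness holds already for DLog-rewritable OMQs.
\end{thm}

\begin{proof}
An OMQ from $(\ALC,\text{BAQ})$ can be converted in exponential time into a template $B$ such that the OMQ is equivalent to $\coCSP(B)$ \cite{BCLW14}. So the upper bound follows from Theorems~\ref{thm:width1} and~\ref{thm:upper}.

For the lower bound, take an explicit formula system $\Phi$ from Lemma~\ref{lem:succ}, and let $\Sbf$ be the schema of $D_\Phi$. Regard the propositional variables as concept names outside $\Sbf$. Let $\Tmc$ contain $\sigma\sqsubseteq\varphi_\sigma$ for each sort $\sigma$, and $\sigma\sqcap\sigma'\sqsubseteq\bot$ for $\sigma\neq\sigma'$. For all sorts $\sigma,\sigma'$ and each literal $\lambda$ over a common variable of $\varphi_\sigma$ and $\varphi_{\sigma'}$, let it also contain
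\[
\sigma\sqcap\lambda\sqsubseteq\forall L.(\neg\sigma'\sqcup\lambda).
\]
An $\Sbf$-instance $I$ extends to a model of $\Tmc$ iff $I\to D_\Phi$. For a fresh concept name $A$, the OMQ $Q=(\Tmc,\Sbf,\exists x\,A(x))$ is thus equivalent to $\coCSP(D_\Phi)$.

The OMQ $Q'=(\Tmc,\Sbf,A(x))$ returns all elements when $Q$ is true and none otherwise. So a rewriting of $Q$ gives one of $Q'$. Conversely, $I\models Q$ iff a fresh element $c$ is an answer to $Q'$ on $I\cup\{L(c,c)\}$. In an MDLog-rewriting of $Q'$, set the parameter to $c$ and substitute $c$ for other variables in all possible ways. Evaluate the EDB atoms that mention $c$, and treat IDB atoms about $c$ as nullary. This gives an MDLog-rewriting of $Q$.
\end{proof}

\section{Discussion}\label{sec:disc}

Together with \cite{FKL19,MNPW}, our results determine the complexity of all three rewritability problems for MMSNP. Rewritability into FO and into Datalog are 2\NExpTime-complete, and rewritability into monadic Datalog is 3\ExpTime-complete. The source of the higher complexity is already present in CSPs, where the power structure can carry out a computation that the template itself describes only cell by cell.

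Two questions are not answered here. For non-Boolean queries, the upper bound that we use concerns rewritings with parameters. Our lower bound also applies when parameters are disallowed, but we have not proved a matching upper bound for that variant. Further, the homomorphism in Lemma~\ref{lem:main} maps some sets of views into $H$. The reduction therefore does not apply to the conservative variant of width~1 from \cite{CL17}, which requires $f(S)\in S$.

\begin{thebibliography}{KKVW15}\small

\bibitem[AKS04]{AKS04} M.~Agrawal, N.~Kayal, and N.~Saxena. PRIMES is in P. \emph{Ann.\ of Math.}, 160(2), 2004.

\bibitem[BCLW14]{BCLW14} M.~Bienvenu, B.~ten Cate, C.~Lutz, and F.~Wolter. Ontology-based data access: A study through disjunctive Datalog, CSP, and MMSNP. \emph{ACM Trans.\ Database Syst.}, 39(4), 2014.

\bibitem[BDJN15]{BDJN15} J.~Bul\'in, D.~Deli\'c, M.~Jackson, and T.~Niven. A finer reduction of constraint problems to digraphs. \emph{Log.\ Methods Comput.\ Sci.}, 11(4:18), 2015.

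\bibitem[BK14]{BK14} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J.~ACM}, 61(1), 2014.

\bibitem[BKL08]{BKL08} A.~Bulatov, A.~Krokhin, and B.~Larose. Dualities for constraint satisfaction problems. In \emph{Complexity of Constraints}, LNCS 5250, 2008.

\bibitem[BL16]{BL16} P.~Bourhis and C.~Lutz. Containment in monadic disjunctive Datalog, MMSNP, and expressive description logics. In \emph{Proc.\ KR}, 2016.

\bibitem[BMS08]{BMS08} H.~Bj\"orklund, W.~Martens, and T.~Schwentick. Optimizing conjunctive queries over trees using schema information. In \emph{Proc.\ MFCS}, 2008.

\bibitem[Bod26]{Bod26} M.~Bodirsky. Graph homomorphisms and universal algebra. arXiv:2602.14243, 2026.

\bibitem[CKS81]{CKS81} A.~Chandra, D.~Kozen, and L.~Stockmeyer. Alternation. \emph{J.~ACM}, 28(1), 1981.

\bibitem[CL17]{CL17} H.~Chen and B.~Larose. Asking the metaquestions in constraint tractability. \emph{ACM Trans.\ Comput.\ Theory}, 9(3), 2017.

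\bibitem[DP99]{DP99} V.~Dalmau and J.~Pearson. Closure functions and width 1 problems. In \emph{Proc.\ CP}, 1999.

\bibitem[FKL19]{FKL19} C.~Feier, A.~Kuusisto, and C.~Lutz. Rewritability in monadic disjunctive Datalog, MMSNP, and expressive description logics. \emph{Log.\ Methods Comput.\ Sci.}, 15(2:15), 2019.

\bibitem[FT09]{FT09} J.~Foniok and C.~Tardif. Adjoint functors and tree duality. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 11(2), 2009.

\bibitem[FV98]{FV98} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory. \emph{SIAM J.\ Comput.}, 28(1), 1998.

\bibitem[KKVW15]{KKVW15} M.~Kozik, A.~Krokhin, M.~Valeriote, and R.~Willard. Characterizations of several Maltsev conditions. \emph{Algebra Universalis}, 73, 2015.

\bibitem[Koz77]{Koz77} D.~Kozen. Lower bounds for natural proof systems. In \emph{Proc.\ FOCS}, 1977.

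\bibitem[Lut08]{Lut08} C.~Lutz. The complexity of conjunctive query answering in expressive description logics. In \emph{Proc.\ IJCAR}, 2008.

\bibitem[MNPW21]{MNPW} A.~Mottet, T.~Nagy, M.~Pinsker, and M.~Wrona. Smooth approximations and relational width collapses. In \emph{Proc.\ ICALP}, 2021. Full version: arXiv:2102.07531.

\bibitem[PY86]{PY86} C.~Papadimitriou and M.~Yannakakis. A note on succinct representations of graphs. \emph{Inform.\ and Control}, 71(3), 1986.

\bibitem[Sei94]{Sei94} H.~Seidl. Haskell overloading is DEXPTIME-complete. \emph{Inform.\ Process.\ Lett.}, 52(2), 1994.

\end{thebibliography}

\appendix

\section{Cores and Digraphs}\label{app:digraphs}

We prove the last claim of Theorem~\ref{thm:csp}. The first step is to turn $B=B(M,w,N)$ into a core over a schema that depends only on $M$.

Let $b_1,\dots,b_m$ be the elements of $B$. The template $B^+$ extends $B$ with new elements $c_1,\dots,c_m,\infty$ and the new relations
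\begin{gather*}
\mn{first}=\{c_1\},\qquad \mn{next}=\{(c_i,c_{i+1})\mid i<m\}\cup\{(\infty,\infty)\},\\
\mn{name}=\{(b_i,c_i),(b_i,\infty)\mid i\leq m\}.
\end{gather*}
An endomorphism fixes $c_1$, hence all $c_i$, and hence all $b_i$. It also fixes $\infty$, which carries the only $\mn{next}$-loop. So $B^+$ is a core.

On instances over the old schema, $\coCSP(B^+)$ agrees with $\coCSP(B)$. Thus $B$ has width~1 if $B^+$ has. Conversely, let $f$ be as in Lemma~\ref{lem:main}. Extend it by $f(\{c_i\})=c_i$, and by $f(S)=\infty$ for all other sets $S\not\subseteq B$. This map preserves $\mn{first}$ and $\mn{next}$. It preserves $\mn{name}$ because the only $\mn{name}$-predecessor of $\{c_i\}$ in $\Pow(B^+)$ is $\{b_i\}$, and $f(\{b_i\})=b_i$. So $B^+$ has width~1 iff $B$ has.

For the second step, we use the main theorem of \cite{BDJN15}. It assigns to each template $A$ with nonempty relations a digraph $\mathcal D(A)$ with the following properties.
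\begin{enumerate}
\item $\mathcal D(A)$ is a core iff $A$ is.
\item Consider a set of identities that includes idempotence of all its operation symbols, in which each side of an identity has at most one occurrence of an operation symbol, and in which both sides have the same variables. If polymorphisms of the path $\bullet\to\bullet\leftarrow\bullet\to\bullet$ satisfy this set, then polymorphisms of $A$ satisfy it iff polymorphisms of $\mathcal D(A)$ do.
\end{enumerate}
The digraph has one oriented path, of length linear in the sum of the arities, for each pair of an element of $A$ and a tuple in the product of the relations of $A$. For a fixed schema, it can thus be computed in polynomial time.

The identities for idempotent totally symmetric operations of all arities have the form required in Point~2. The path satisfies them, by taking minima in its left-to-right order. On a core, any totally symmetric polymorphism can be made idempotent by composing it with an automorphism. By Theorem~\ref{thm:width1}, the core digraph $\mathcal D(B^+)$ therefore has width~1 iff $B^+$ has, that is, iff $M$ does not accept $w$.

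\end{document}
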